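\documentclass[prd,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\Dp}{\hat{\Delta}_{\rm p}}
\newcommand{\Em}{E_{\rm m}}
\newcommand{\mc}{\mathcal}

\title{A sharp bound for the generalized gravitomagnetic clock effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two clocks which orbit a rotating mass in opposite senses need different proper times $\tau_\pm$ for a revolution of $2\pi$. For eccentric and inclined orbits this gravitomagnetic clock effect has been evaluated in the weak field, but its exact expression in Kerr spacetime is too involved to reveal even the sign. Here we prove that $\tau_+-\tau_->4\pi a\,[3(1+e^2)\cos i-2]/(1-e^2)^{3/2}$ for any two counterrevolving stable bound geodesics with the same turning points. This holds for every black hole spin $0<a\leq M$, every eccentricity $e$ and inclination $i$, and arbitrarily close to the last stable orbit. The bound is approached for wide orbits and is therefore sharp. It determines exactly for which $e$ and $i$ the prograde clock always needs the longer time. We also give the post-Newtonian expansion to next-to-leading order. It shows that the weak field formula of Hackmann and L\"ammerzahl contains a spurious term linear in $e$, which matters for the eccentric Galileo satellites.
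\end{abstract}

\maketitle

\section{Introduction}
The rotation of a central body drags the orbits of test particles along \cite{LT}, and it also changes their periods. Cohen and Mashhoon \cite{CM} compared two clocks on the same circular equatorial orbit, one prograde and one retrograde. They found that the proper times for a revolution of $2\pi$ differ by $\tau_+-\tau_-\approx4\pi a$, where $a=J/M$ is the specific angular momentum of the source (we set $G=c=1$). This is the gravitomagnetic clock effect; see \cite{Review} for a review.

Inclined and eccentric orbits were first treated perturbatively \cite{MGT,MIL}, with results which depend on the initial positions of the clocks. Hackmann and L\"ammerzahl \cite{HL} removed this dependence by defining the effect through the fundamental frequencies of Kerr geodesics \cite{Schmidt,FH}. They expressed it in terms of elliptic integrals and gave the weak field formula
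\begin{equation}
\tau_+-\tau_-\approx4\pi a\,\frac{(3e^2+2e+3)\cos i-2e-2}{(1-e^2)^{3/2}}\,,\label{HL}
\end{equation}
which was later used to assess satellite missions \cite{Scheumann}. Iorio \cite{Iorio} studied other notions of the orbital period, and Li and others \cite{Li} included arbitrary mass ratios and spin directions, both at leading order in the spin. Post-Newtonian series for the frequencies themselves are also available \cite{SF}. In the strong field, however, we know of explicit results on the size or the sign of the effect only for circular equatorial orbits \cite{Review}.

In this paper we obtain such a result for all stable bound nonpolar orbits and all black hole spins, without any expansion. We show that the exact effect always exceeds its weak field limit. This limit turns out to differ from \eqref{HL} whenever the orbits are both eccentric and inclined. We first write the fundamental frequencies in a form suited to the comparison of the two orbits, and then state and derive the bound. Afterwards we discuss the post-Newtonian expansion and apply it to navigation satellites. The technical estimates are carried out in three appendices.

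\section{Fundamental frequencies in Kerr spacetime}\label{sec:freq}
We use Boyer-Lindquist coordinates and put $M=1$, so that $0<a\leq1$. In Mino time $\lambda$ a timelike geodesic with energy $E>0$, angular momentum $L_z$, and Carter constant $K$ obeys \cite{Carter,Mino}
\begin{align}
\Big(\frac{dr}{d\lambda}\Big)^2&=R=[E(r^2+a^2)-aL_z]^2-\Delta_r(r^2+K)\,,\nonumber\\
\Big(\frac{d\theta}{d\lambda}\Big)^2&=K-a^2\cos^2\theta-\frac{(aE\sin^2\theta-L_z)^2}{\sin^2\theta}\,,\nonumber\\
\frac{d\varphi}{d\lambda}&=\frac{L_z}{\sin^2\theta}+\frac{a(2Er-aL_z)}{\Delta_r}\,,\nonumber\\
\frac{d\tau}{d\lambda}&=r^2+a^2\cos^2\theta\,,\label{eom}
\end{align}
where $\Delta_r=r^2-2r+a^2$. Let $\Upsilon_\varphi$ and $\Upsilon_\tau$ be the Mino time averages of the last two expressions. Following \cite{HL}, the proper time for one revolution is $\tau_\pm=\pm2\pi\Upsilon_\tau/\Upsilon_\varphi$. Upper signs refer to prograde ($L_z>0$) and lower signs to retrograde ($L_z<0$) motion.

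We consider bound orbits outside the horizon, for which $E<1$ \cite{Wilkins}. Their turning points are $r_{\rm p,a}=p/(1\pm e)$ and $\theta_{\rm max}=\pi/2+i$, with $0\leq e<1$ and $0\leq i<\pi/2$. The semimajor axis is $d=p/(1-e^2)$. An orbit is called stable if the quadratic $R/[(r_{\rm a}-r)(r-r_{\rm p})]$ is positive on $[r_{\rm p},r_{\rm a}]$. We abbreviate
\begin{gather}
x=\cos i\,,\quad s=\sin^2i\,,\quad\eta=1-e^2\,,\quad y=1/p\,,\nonumber\\
\delta=a^2y^2\,,\quad\nu=s\delta\,,\quad j=ay^{3/2}\,,\quad v=ax\sqrt y\,,\nonumber\\
m=1-\nu\eta\,,\quad k=3+e^2+\nu\eta^2\,,\quad k'=k+\delta\eta^2m\,,\nonumber\\
D=[1+\nu(1+e)^2][1+\nu(1-e)^2]\,.
\end{gather}
None of these depends on the sense of rotation. The constants of motion enter through
\begin{equation}
l=\frac{|L_z|}{x\sqrt p}\,,\quad\kappa=l\mp vE\,,\quad u^2=l^2+a^2y(1-E^2)\,.
\end{equation}
The polar turning point gives $K=a^2s+p\kappa^2$, and therefore
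\begin{equation}
R=(r^2+a^2s)[2r-(1-E^2)r^2-pu^2]+2p\kappa^2r\,.\label{R}
\end{equation}
With $w=p/r$ we factorize this as $R/r^4=yu^2[e^2-(w-1)^2]g(w)$. A comparison of coefficients yields
\begin{gather}
g=1+\nu w^2-2\zeta(2+mw)\,,\quad\zeta=\xi/u^2\,,\quad\xi=y\kappa^2/D\,,\nonumber\\
u^2=1+k\xi\,,\qquad l^2=1-\delta\eta+k'\xi\,,\nonumber\\
E^2=1-y\eta(1-\eta m\xi)\,.\label{const}
\end{gather}

We set $w=1+e\cos\chi$, so that $d\chi/d\lambda=u\sqrt{pg}$, and denote the average over $\chi$ by $\av{\cdot}$. The Mino time average of a radial function $f$ is then $\av{fW}/\av W$, where
\begin{align}
W^{-2}=\frac{g(w)}{g(0)}&=1-2m\vartheta w+\nu(1+4\vartheta)w^2\nonumber\\
&=(1-yr_3w)(1-yr_4w)\label{W}
\end{align}
and $\vartheta=\xi/(1-\eta m\xi)$. Here $r_{3,4}$ are the remaining zeros of $R$. One of them lies between the horizon, where $R\geq0$, and $r_{\rm p}$. By $R(0)\leq0$ and stability the other lies in $[0,r_{\rm p})$. In particular, $W$ increases with $w$.

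For the polar motion we set $\cos\theta=\sqrt s\sin\psi$. Then $d\psi/d\lambda=u\sqrt p\,\omega$, with $\omega^2=1-\delta\gamma\cos^2\theta$ and $\gamma=\eta(1-4\zeta)\in(0,\eta]$. We also need $\ell=l/u=\sqrt{1-\delta\gamma}$ and the $\psi$ averages
\begin{equation}
\Pi=\ell\,\frac{\av{x/(\omega\sin^2\theta)}_\psi}{\av{1/\omega}_\psi}\,,\qquad\sigma=\frac{\av{\sin^2\psi/\omega}_\psi}{\av{1/\omega}_\psi}\,.
\end{equation}
Finally, let $\hD(w)=1-2yw+\delta w^2$ and $f_n=w^n/\hD$. In units of the Keplerian period, $T_\pm=\tau_\pm/(2\pi d^{3/2})$, we obtain from \eqref{eom} the exact expression
\begin{equation}
T_\pm=\frac{\eta^{3/2}\av{(w^{-2}+\nu\sigma)W}}{\av{[u(\Pi-x\delta\ell f_2)\pm2jEf_1]W}}\,.\label{T}
\end{equation}

\section{General bound for the gravitomagnetic clock effect}\label{sec:bound}
Our main result is the following. \emph{Let $0<a\leq M$, and let a prograde and a retrograde stable bound geodesic have the same $p$, $e$, and $i$, with $0\leq e<1$ and $0\leq i<\pi/2$. Then}
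\begin{equation}
\tau_+-\tau_->4\pi a\,\frac{3(1+e^2)\cos i-2}{(1-e^2)^{3/2}}\,.\label{main}
\end{equation}
\emph{For fixed $a$, $e$, and $i$ the two sides become equal as $p\to\infty$.}

In particular, the effect is positive for all spins and all sizes of the orbit if and only if
\begin{equation}
\cos i\geq\frac{2}{3(1+e^2)}\,.\label{sign}
\end{equation}
The limiting inclination grows from $48.2^\circ$ at $e=0$ to $70.5^\circ$ for $e\to1$. In the equatorial plane the effect always exceeds $4\pi a(1+3e^2)/(1-e^2)^{3/2}$, and hence the value of Cohen and Mashhoon. If \eqref{sign} holds strictly, a measured $\tau_+-\tau_-$ gives an upper limit on $J/M$ which involves neither $M$ nor $p$.

We now derive \eqref{main}; the limit $p\to\infty$ is treated in section \ref{sec:PN}. With
\begin{equation}
\mc C=\frac{T_+-T_-}{2j}\,,\qquad\mc C_0=3(1+e^2)x-2\,,
\end{equation}
we have to show that $\mc C>\mc C_0$.

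We begin with the constants of motion. In appendix \ref{app:A} we show that the stability of the retrograde orbit implies
\begin{equation}
p>p_0+3ax\,,\qquad p_0=5+\tfrac53e\,,\label{range}
\end{equation}
and that $\zeta_+<\zeta_-$ and $E_+\leq E_-$. Let $\Em=(E_++E_-)/2$, $A=k'y/D$, $H=1-A$, and $X=1.25Av^2/H$. We also find there that
\begin{gather}
u_--u_+\geq\frac{2j\Em\mc A}{H}\,,\qquad\mc A=\frac{xk\sqrt{1-\delta\eta}}{D}\,,\label{du}\\
1-\delta\eta\leq Hu_+u_-\leq\tfrac14H(u_++u_-)^2\leq1+X\,.\label{uu}
\end{gather}

Next we eliminate the polar motion. We have $\av{x/\sin^2\theta}_\psi=1$ and $\ell\leq\omega\leq1$, and both $1/\sin^2\theta$ and $1/\omega$ increase with $\sin^2\psi$. Hence $\ell\leq\Pi\leq1$. As $\partial_\gamma(\ell/\omega)=-\delta\sin^2\theta/(2\ell\omega^3)$ and $\av{1/\omega}_\psi$ grows with $\gamma$, it follows that $\partial_\gamma\Pi\leq-x\delta/(2\ell)=x\,\partial_\gamma\ell$. Because $\gamma_+>\gamma_-$, this gives $\Pi_--\Pi_+\geq x(\ell_--\ell_+)\geq0$. A larger $\gamma$ also shifts the weight $1/\omega$ to larger $\sin^2\psi$, so that $\sigma_+\geq\sigma_-$. Since $\delta f_2<1$, we can only decrease $T_+$ if we replace $\Pi$, $\ell$, and $\sigma$ in \eqref{T} by their retrograde values. We use these values for both orbits from now on.

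Let $q=x\delta\ell/\Pi\leq x\delta$, $\varpi=1-q\av{f_2}$, and $s_0=1+\nu\sigma\eta^{3/2}$. Since $\av{w^{-2}}=\eta^{-3/2}$, the functions
\begin{equation}
P_\varphi=\frac{1-qf_2}{\varpi}\,,\qquad P_\tau=\frac{\eta^{3/2}(w^{-2}+\nu\sigma)}{s_0}
\end{equation}
have average one, and they are common to the two orbits. For each orbit we define
\begin{equation}
Z=1-\frac{\av{P_\tau W}}{\av{P_\varphi W}}\,,\quad F=\frac{\av{f_1W}}{\av{P_\varphi W}}\,,\quad N=\frac{2jEF}{\Pi\varpi}\,.
\end{equation}
With $B=s_0/(\Pi\varpi)\geq1$ we then have
\begin{equation}
T_+\geq B\,\frac{1-Z_+}{u_++N_+}\,,\qquad T_-=B\,\frac{1-Z_-}{u_--N_-}\,.\label{TZ}
\end{equation}

The quantity $Z$ measures how much the weight $W$ favors the periapsis. It shortens the period, but it also enlarges the frame dragging term $N$. Near the last stable orbit $W$ becomes singular and cannot be expanded. We use instead two inequalities, proved in appendix \ref{app:B}, which hold up to this limit:
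\begin{gather}
0\leq Z_+\leq\frac{\vartheta_+}{\vartheta_-}Z_-<1\,,\label{Zratio}\\
(1-bZ_\pm)F_\pm\leq F_0\,,\qquad b=1-1.4y\,.\label{F0}
\end{gather}
The constant $F_0$ is given in \eqref{F0def} and is the same for both orbits. We put
\begin{equation}
\mc N=\frac{HF_0}{\Pi\varpi}\,,\qquad n_\pm=\frac{2jE_\pm\mc N}{H}\,,\qquad Y_\pm=u_\pm\pm n_\pm\,.
\end{equation}
Then $(1-bZ)N\leq n$ for each orbit, and $n_-/u_-<1-b$ by \eqref{nu}. For the prograde orbit $(1-Z)N\leq n$ implies $(1-Z)N/(u+N)\leq n/(u+n)$. For the retrograde orbit we get $[1-(1-n/u)Z]N\leq n$. This implies $N<u$ and $(1-Z)N/(u-N)\leq n/(u-n)$. Therefore \eqref{TZ} gives
\begin{equation}
\frac{T_+}{B}\geq\frac1{Y_+}-\frac{Z_+}{u_+}\,,\qquad\frac{T_-}{B}\leq\frac1{Y_-}-\frac{Z_-}{u_-}\,.
\end{equation}
We subtract these and insert \eqref{du}, with the result
\begin{gather}
\mc C\geq\mc P\mc B+\mc G\,,\qquad\mc B=\mc A-2\mc N\,,\label{PBG}\\
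\mc P=\frac{B\Em}{HY_+Y_-}\,,\qquad\mc G=\frac{B}{2j}\Big(\frac{Z_-}{u_-}-\frac{Z_+}{u_+}\Big)\,.\nonumber
\end{gather}

It remains to estimate these three quantities. Let $\mc C_1=(3+e^2)x-2$, so that $\mc C_0=\mc C_1+2e^2x$. In appendix \ref{app:C} we find explicit functions $Q_1$, $Q_2\geq0$, and $h_1,h_2>0$ with
\begin{gather}
\mc B\geq\mc C_1+yQ_1\,,\qquad\mc B\geq2.6x-2\,,\label{estB}\\
\mc G\geq2e^2x+yQ_2\,,\label{estG}\\
(1+yh_1)^{-1}\leq\mc P\leq1+yh_2\,,\label{estP}
\end{gather}
and we verify that
\begin{align}
Q_1+Q_2&>h_1\mc C_1\,,\label{fin1}\\
Q_1+Q_2&>h_2(2-2.6x)\quad\text{if }2.6x\leq2\,.\label{fin2}
\end{align}
If $\mc B\geq0$, we use the lower bound on $\mc P$ and obtain
\begin{equation}
\mc C-\mc C_0\geq y\,\frac{Q_1+Q_2-h_1\mc C_1}{1+yh_1}>0\,.
\end{equation}
If $\mc B<0$, then $2.6x<2$, and the upper bound on $\mc P$ gives
\begin{equation}
\mc C-\mc C_0\geq y\,[Q_1+Q_2-h_2(2-2.6x)]>0\,.
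\end{equation}
This proves \eqref{main}.

\section{Post-Newtonian expansion}\label{sec:PN}
To first order in $a$ we may put $\delta=\nu=0$ and $\Pi=1$ in \eqref{T}. Then \eqref{const} gives $\zeta_\pm=y(1\mp2vS)$ with $S^2=(1-2y)^2-4e^2y^2$. We introduce
\begin{align}
\mc F(\zeta)&=\sqrt{1-(3+e^2)\zeta}\;\eta^{3/2}\frac{\av{w^{-2}W}}{\av W}\,,\\
\mc I(\zeta)&=\frac{\av{w(1-2\zeta w)^{-1}W}}{\av W}\,,
\end{align}
where now $W^{-2}=1-2\zeta w/(1-4\zeta)$. For all stable orbits we find
\begin{equation}
\tau_\pm=2\pi d^{3/2}\mc F\mp\frac{4\pi aS}{\eta^{3/2}}\,(x\mc F'+\mc F\mc I)+\mc O(a^2)\,,\label{lin}
\end{equation}
with $\mc F$, $\mc F'$, and $\mc I$ evaluated at $\zeta=y$. Using $\av{w^{-1}}=\eta^{-1/2}$, $\av w=1$, and $\av{w^2}=1+e^2/2$ we expand
\begin{align}
\mc F&=1-\tfrac32(1+e^2)y\nonumber\\
&\quad+\big(\tfrac32\eta^{3/2}-\tfrac{21}8-3e^2+\tfrac38e^4\big)y^2+\mc O(y^3)\,,\\
\mc I&=1+\big(2+\tfrac32e^2\big)y+\mc O(y^2)\,.
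\end{align}
The part of $\tau_\pm$ which is linear in $a$ is therefore
\begin{align}
&\pm\frac{2\pi a}{\eta^{3/2}}\Big\{3(1+e^2)\cos i-2\label{PN}\\
&\quad+\frac Mp\Big[3+\big(\tfrac92+6e^2-\tfrac32e^4-6\eta^{3/2}\big)\cos i\Big]+\dots\Big\}\,.\nonumber
\end{align}
For $e=i=0$ this agrees with the known result $\pm2\pi a/\sqrt{1-3M/p}$ \cite{Review}.

Higher powers of $a$ do not change the leading term. For fixed $a$, $e$, $i$ and large $p$, the equation $\zeta=(y/D)(\ell\mp vE/u)^2$ has stable solutions $\zeta_\pm=\mc O(y)$ with $\zeta_--\zeta_+=4jx[1+\mc O(y)]$. The expression \eqref{T} is an analytic function of $\zeta$, $y$, $\delta$, and $\pm j$ near zero. Its derivatives with respect to $\zeta$ and $\pm j$ are $-\frac32(1+e^2)+\mc O(y)$ and $-2+\mc O(y)$. Hence $\mc C=\mc C_0+\mc O(y)$, which shows that \eqref{main} is sharp.

The numerator of \eqref{HL} exceeds $\mc C_0$ by $2e(\cos i-1)$. Such a term cannot occur, because \eqref{T} is analytic in $e$ and invariant under $e\to-e$, which only exchanges the turning points. The leading term of \eqref{PN} can also be recovered from earlier work. For a test particle, equation (23b) of \cite{Li} gives a shift $\mp6\pi a\cos i/\sqrt\eta$ of the anomalistic period. The Lense-Thirring precessions of node and periapsis add up to $\pm2\pi j(2-6\cos i)$ per revolution along the direction of motion. Together these give $\pm2\pi a\,\mc C_0/\eta^{3/2}$.

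For eccentric orbits there is no upper bound analogous to \eqref{main}. If $e>0$ and $y\to1/(6+2e)$, then $\av W$ diverges logarithmically, while $\av{[w^{-2}-(1+e)^{-2}]W}$ has a finite positive limit. So $\mc F$ decreases to its limit like an inverse logarithm, and $-\mc F'$ is unbounded, whereas $\mc F\mc I$ and $1/S$ stay bounded. By \eqref{lin}, the effect is then positive for suitable $p$ and small $a$ at every inclination. Consequently, for $e>0$ both signs occur whenever \eqref{sign} is violated.

\section{Application to satellites of the GNSS}
The Earth has $a\gg M$, so it is not covered by section \ref{sec:bound}. The expansion \eqref{PN}, however, only requires $a$ and $M$ to be small compared to the orbit. For two arbitrary orbits, the observable of \cite{HL} is the combination of the two periods in which the Schwarzschild parts cancel. From \eqref{PN} it reads
\begin{equation}
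\Delta\tau_{\rm gm}\approx2\pi a\bigg[\varsigma_1\frac{\mc C_0(e_1,i_1)}{(1-e_1^2)^{3/2}}-\varsigma_2\frac{d_1^{3/2}}{d_2^{3/2}}\frac{\mc C_0(e_2,i_2)}{(1-e_2^2)^{3/2}}\bigg]\,,\label{pair}
\end{equation}
where $\varsigma_n=\pm1$ is the sense of rotation of clock $n$.

The examples in \cite{HL} have $e=0$ and remain valid. But two satellites of the Galileo Global Navigation Satellite System (GNSS) move on eccentric orbits, for which we take $d=27980\,$km, $e=0.16$, and $i=50^\circ$. We adopt from \cite{HL} the value $a=1.317\times10^{-8}\,$s and a geostationary reference clock with $d=42157\,$km. The gravitomagnetic shift of the Galileo period is then about $-2\,$ns, whereas \eqref{HL} predicts $-12\,$ns. For the pair, \eqref{pair} gives $-46.7\,$ns instead of $-56.5\,$ns.

The correction also affects the choice of orbits for a mission. For $e=0.6$, signals of $280\,$ns in the equatorial plane and $430\,$ns for nearly polar orbits were estimated in \cite{Scheumann} from \eqref{HL}. The second number should be about $270\,$ns, so the polar orbit does not give the larger signal.

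\section{Summary}
We proved that the gravitomagnetic clock effect of two counterrevolving clocks around a Kerr black hole is strictly larger than its weak field value. The result holds for all spins and all stable bound nonpolar orbits with common turning points, and the bound cannot be raised by any amount independent of $p$. It fixes the eccentricities and inclinations for which the effect is always positive. We also corrected the weak field formula for arbitrary pairs of orbits and extended it by one order.

As in \cite{HL}, the orbits are geodesics and are identified by their Boyer-Lindquist turning points. For pairs with different turning points, and for $a>M$, we have only given expansions. Higher multipoles of the central body and nongravitational forces were not considered.

\appendix
\section{Constants of motion}\label{app:A}
In the appendices all decimal constants are rounded in the direction which preserves the inequalities.

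We first prove \eqref{range}; until then all quantities refer to the retrograde orbit, for which $\kappa\geq l$. Let $\varepsilon=1-E^2$ and $h=r/(r^2+a^2s)$. By \eqref{R}, the function $2r-\varepsilon r^2-pu^2+2p\kappa^2h$ vanishes at $r=r_{\rm p}>1$ and has a nonnegative derivative there. With $pu^2\leq p\kappa^2+\varepsilon$ this gives
\begin{equation}
p\kappa^2(1-2h)\geq2r(1-\varepsilon r)\geq-2rp\kappa^2h'\,.
\end{equation}
Hence $1\geq2h-2rh'=4r^3/(r^2+a^2s)^2$. So $(r^2+1)^2-4r^3=(r-1)(r^3-3r^2-r-1)\geq0$, which implies $r_{\rm p}>10/3$, or $y(1+e)<0.3$.

Stability requires $g(1+e)>0$, that is,
\begin{equation}
\zeta\,[4+2m(1+e)]<1+\nu(1+e)^2\,.\label{stab}
\end{equation}
Here $\zeta\geq(y/D)(1-y^2\eta)(1+vE/u)^2$, and the bracket equals $(6+2e)[1-\nu\eta(1+e)/(3+e)]$. We take logarithms and use $\nu\leq y^2<0.09$, $\ln(1+t)\leq t$, and $-\ln(1-t)\leq1.05t$ for $t\leq0.09$. This yields
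\begin{align}
\ln\frac p{6+2e}&>2\ln(1+vE/u)\nonumber\\
&\quad-y^2\Big[3+2e+3e^2+1.05\eta\frac{4+2e}{3+e}\Big]\,.
\end{align}
The last term in the bracket is at most $(1-e)(1.5+2.5e)$, so the bracket is at most $4.5(1+e/3)^2$. With $t=\ln(p/p_0)$ and $\ln1.2>0.18$ we get
\begin{equation}
t+0.18\exp(-2t)>0.18+2\ln(1+vE/u)\,.\label{tt}
\end{equation}
We know that $p/p_0>2/3$, and the left side increases in this range. Thus $p>p_0$ and $y<0.2$.

Now $k\leq2+m(1+e)+2\nu\eta$ and \eqref{stab} give $k\zeta<1.09(\frac12+0.08/5.92)<0.56$. Therefore
\begin{equation}
u_-^2<1/0.44\,,\qquad\xi_-<0.425\,,\label{umax}
\end{equation}
and $E/u>0.593$, since $E^2\geq1-y\eta$. Suppose that $p\leq p_0+3ax$. Then $0<t\leq\ln1.6$ and $v\geq\frac23\sqrt{p_0}\sinh(t/2)\geq0.745t$. So the right side of \eqref{tt} is at least $0.18+2\ln(1+0.44t)$. This function is concave, and the left side is convex. They agree at $t=0$, and at $t=\ln1.6$ their values are $0.556$ and $0.540$. This contradicts \eqref{tt} and proves \eqref{range}.

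We introduce
\begin{equation}
p_1=p_0+3x\,,\quad\Dp=\hD(1+e)\,,\quad z=\frac{x\delta}{y\Dp}\,.
\end{equation}
Note that $\Dp\geq1-2y(1+e)>0.4$, and that $a/(t+3ax)$ increases with $a$ for any $t>0$. From \eqref{range} we thus obtain
\begin{gather}
\delta\leq y/p_1\leq0.2y\,,\qquad z\leq\frac{x}{8/3+3x}\leq\frac3{17}\,,\nonumber\\
yz\leq\frac{x}{(5+3x)(3+3x)}\leq\frac1{48}\,.\label{small}
\end{gather}
These bounds are used repeatedly below.

We turn to the comparison of the two orbits. By \eqref{const}, $l^2=1-\delta\eta+A\kappa^2$. With $\kappa_-\geq l_-$ this gives $Hl_-^2\geq1-\delta\eta$, so that $H\geq0.44(1-\delta\eta)\geq0.4224$. Solving for $l$ we find
\begin{equation}
Hl_\pm=U_\pm\mp AvE_\pm\,,\quad U^2=H(1-\delta\eta)+Av^2E^2\,.
\end{equation}
Since $U^2>0.4>v^2E^2$, we have $|U_--U_+|\leq Av|E_--E_+|$, and hence $l_->l_+$. By \eqref{const} also $\xi$, $\zeta$, $\vartheta$, $u$, and $E$ are larger for the retrograde orbit. It follows that
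\begin{gather}
2Av\Em\leq H(l_--l_+)\leq2Av\,,\label{dl}\\
1-y\eta\leq E_+^2\leq E_-^2\leq1-0.575y\eta\leq1-\delta\eta\,,\label{E}
\end{gather}
where we used \eqref{umax}. Equation \eqref{du} follows from \eqref{dl}, $u_-^2-u_+^2=(k/k')(l_-^2-l_+^2)$, and $l\geq u\sqrt{1-\delta\eta}$.

Next, $H^2l_+l_-\geq U_+^2-A^2v^2E_+^2\geq H(1-\delta\eta)$. This gives the first inequality in \eqref{uu}. Together with $l_+^2+l_-^2\geq2l_+l_-$ it also gives
\begin{equation}
\xi_++\xi_-\geq2y(1-\delta\eta)/(DH)\,.\label{xisum}
\end{equation}
From \eqref{const} and \eqref{dl} we find
\begin{equation}
E_--E_+\leq\frac{y^2v(l_++l_-)}{H\Em}\leq0.107v(l_++l_-)\,.
\end{equation}
We insert this into $H(l_++l_-)\leq2U_-+Av(E_--E_+)$. With $X_0=Av^2/H$ and \eqref{E} the result is
\begin{equation}
\tfrac14H(u_++u_-)^2\leq\frac{1+X_0}{(1-0.107X_0)^2}\,.\label{usum}
\end{equation}
As $k'\leq3.08+0.92e^2$, the bound \eqref{range} implies
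\begin{equation}
X_0\leq\frac{k'xy}{p_0+3-k'}\leq(0.63+0.08e^2)xy\leq0.126\,.
\end{equation}
In this range the right side of \eqref{usum} is at most $1+1.25X_0$, which completes \eqref{uu}. We note that
\begin{equation}
X\leq(0.79+0.1e^2)xy\leq0.158\,.\label{X}
\end{equation}

\section{Radial averages}\label{app:B}
For $e=0$ we have $Z=0$ and $F=1/\Dp$, and the statements of this appendix are trivial. So let $e>0$ and $\mu=\av{w^2}=1+e^2/2$. The function $1/\hD$ has a power series with nonnegative coefficients. Hence $1/\hD$, $f_1$, and $f_2$ are increasing and convex. From \eqref{small}, $1-\varpi\leq\mu yz$, and $\sigma\leq1/(2\min\omega)<0.511$ we get
\begin{equation}
1/\varpi\leq1+1.033\mu yz\,,\qquad s_0\leq1+0.511\delta\eta\,.\label{varpi}
\end{equation}
Further, $qf_2\leq4yz\leq1/12$ and $wf_2'\leq2f_2/\hD\leq5f_2$. Thus $-w(\ln P_\varphi)'\leq5/11<2/1.09\leq-w(\ln P_\tau)'$, and $P_\tau/P_\varphi$ decreases with $w$. Consequently $Z$ grows if $W$ is multiplied by an increasing function, and $0\leq Z<1$.

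We need the slope $\Phi=[f_2(1+e)-f_2(1)]/e$. It satisfies $\Phi\Dp\leq2+e+2/(p-2)\leq3.43$, so that
\begin{equation}
\epsilon:=\frac{s_0q(1+e)\Phi}{2\varpi}\leq1.81(1+e)yz\leq0.076\,.
\end{equation}
By convexity $\av{(w-1)f_2}\leq\Phi e^2/2$, and therefore
\begin{align}
\av{w(P_\varphi-P_\tau)}&=\frac{e^2}{s_0}-\frac q\varpi\av{(w-1)f_2}\nonumber\\
&\geq\frac{e^2}{s_0}(1-1.81yz)\,.\label{first}
\end{align}

To prove \eqref{Zratio} we expand $W_-=\sum c_nw^n$. By \eqref{W},
\begin{equation}
c_n=\frac{y^n}\pi\int_0^\pi(r_3\cos^2\alpha+r_4\sin^2\alpha)^n\,d\alpha\,,
\end{equation}
with $c_1=m\vartheta_-$. Let $\mu_n=\av{P_\varphi w^n}$ and $\mu_n'=\av{P_\tau w^n}$. For $0<t\leq1$ let $Z(t)$ be the value of $Z$ for the weight $W_-(tw)$. Then
\begin{equation}
\frac{Z(t)}t=\frac{\sum_{n\geq0}c_{n+1}(\mu_{n+1}-\mu_{n+1}')t^n}{\sum_{n\geq0}c_n\mu_nt^n}\,.
\end{equation}
The ratio of corresponding coefficients is
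\begin{equation}
\frac{c_{n+1}}{c_n}\,\frac{\mu_{n+1}}{\mu_n}\Big(1-\frac{\mu_{n+1}'}{\mu_{n+1}}\Big)\,.
\end{equation}
All three factors are nonnegative and nondecreasing in $n$. For the first two this is the Cauchy-Schwarz inequality, and for the third it holds because $P_\tau/P_\varphi$ decreases. A quotient of power series with positive denominator coefficients and nondecreasing coefficient ratios is nondecreasing \cite{BK}. (The use of log-convex coefficients in such quotients goes back to Kaluza \cite{Kaluza}.) Thus $Z(t)\leq tZ_-$, and $Z_-\geq c_1(\mu_1-\mu_1')$. With \eqref{first} and $B\geq s_0$ the latter gives
\begin{equation}
BZ_-/\vartheta_-\geq me^2(1-1.81yz)\,.\label{Zlow}
\end{equation}
Now choose $t=\vartheta_+/\vartheta_-$. By \eqref{W},
\begin{equation}
\frac{W_-(tw)^2}{W_+(w)^2}=1+\nu(1-t)(1+t+4\vartheta_+)\,w^2W_-(tw)^2\,.
\end{equation}
This increases with $w$, so $Z_+\leq Z(t)\leq tZ_-$, as claimed.

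We come to \eqref{F0}. Convexity of $1/\hD$ gives $f_1\leq f=w+\beta w^2$, where
\begin{equation}
\beta=\frac{1/\Dp-1}{1+e}\leq\frac{2y}{1-2y(1+e)}\,.\label{beta}
\end{equation}
Let $\bar f=\av f=1+\beta\mu$. For $C\geq0$ the function $\Psi=f/\bar f-(1+C)P_\varphi+CP_\tau$ is convex and has average zero. If $\Psi(1+e)\leq0$, it changes sign at most once, from plus to minus. Then $\av{\Psi W}\leq0$ for any increasing $W$, which implies
\begin{equation}
F\leq\bar f\,(1+CZ)\,.\label{FZ}
\end{equation}
At $w=1+e$ we have, with $e'=2e/(1+e)$,
\begin{gather}
1-P_\tau\geq e'/s_0\,,\qquad1-P_\varphi\leq e'\epsilon/s_0\,,\nonumber\\
\frac f{\bar f}-1=e'C_0\,,\quad C_0=(1+e)\frac{1/2+\beta(1+e/4)}{1+\beta\mu}\,.
\end{gather}
Therefore $C=(s_0C_0+\epsilon)/(1-\epsilon)$ is admissible. The quantity $C_0$ increases with $\beta$. Inserting \eqref{beta} and then $yp_0<1$, we find
\begin{align}
C_0-1&\leq\frac{y(1+\frac52e-\frac32e^2)-\frac12(1-e)}{1-y(2e-e^2)}\nonumber\\
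&\leq y\,\frac{-\frac32+\frac{25}6e-\frac23e^2}{1-y(2e-e^2)}\leq(4e-1.48)y\,,
\end{align}
because the denominator lies in $[0.84,1]$. In particular $\eta C_0\leq1$, so $s_0C_0\leq1+(4e-1.37)y\leq1.395$. This yields
\begin{equation}
C\leq b+Vy\,,\qquad V=4e+0.03+4.7(1+e)z\,.
\end{equation}
We multiply \eqref{FZ} by $1-bZ$ and maximize over $Z$. This gives \eqref{F0} with
\begin{equation}
F_0=\bar f\,\Big[1+\frac{V^2y^2}{4b(b+Vy)}\Big]\,.\label{F0def}
\end{equation}

\section{Details of the estimates}\label{app:C}
\emph{The term $\mc B$.} From $1/D\geq1-2\nu(1+e^2)$ and $2y(3+e^2)\leq1.2$ we get $H\leq1-(3+e^2)y+1.2\nu(1+e^2)$. We also have $\bar f\leq1/\Dp$ and the identity
\begin{align}
[1-(3+e^2)y]\bar f&=1-y-\frac\mu\Dp\big\{\delta(1+e)\nonumber\\
&\quad+y[2y-\delta(1+e)](1-e)^2\big\}\,.
\end{align}
Here $y[2y-\delta(1+e)]\geq1.7\delta$, and
\begin{align}
\mu[1+e+1.7(1-e)^2]&\geq2.7-2.4e+2.62e^2\\
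&\geq1.2s(1+e^2)+0.52\eta+1.7x^2\,.\nonumber
\end{align}
The last inequality is linear in $x^2$, and at $x=0$ and $x=1$ the difference is a quadratic in $e$ without real zeros. With $1/\Pi\leq1+0.52\delta\eta$ we conclude that
\begin{equation}
H\bar f/\Pi\leq1-y-1.7xyz\,.
\end{equation}
For the second term in \eqref{F0def} we use $(1-y)/(4b)\leq0.278$ and $b/y\geq3.6+5e/3$, and find
\begin{align}
\frac{(1-y)V^2y^2}{4b(b+Vy)}&\leq\frac{0.278V^2y}{3.6+5e/3+V}\nonumber\\
&\leq(0.05+0.44e+2ez)y\,.
\end{align}
Indeed, the coefficient of $y$ in the middle is convex in $e$ and in $z$ separately. At the corners $(e,z)=(0,0)$, $(0,\frac3{17})$, $(1,0)$, $(1,\frac3{17})$ it is below $0.001$, $0.047$, $0.486$, $0.822$. Together with \eqref{varpi} we arrive at
\begin{equation}
\mc N\leq1-y[0.95-0.44e-z(2e+1.04\mu-1.7x)]\,.
\end{equation}
The bracket is at least $0.51-z(3.56-1.7x)$, which is positive by \eqref{small}. So $\mc N<1$. With $Hu_-^2\geq1-\delta\eta$, \eqref{umax}, and \eqref{E} this implies
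\begin{equation}
n_-/u_-\leq2ju_-\leq3.02j<1.4y\,.\label{nu}
\end{equation}
Finally, $\mc A\geq x(3+e^2)[1-0.51\delta\eta-2\nu(1+e^2)]\geq2.6x$. This proves \eqref{estB} with
\begin{align}
Q_1&=1.9-0.88e-z(4e+2.08\mu-3.4x)\nonumber\\
&\quad-\frac x{p_1}(3+e^2)[0.51\eta+2s(1+e^2)]\,.
\end{align}

\emph{The term $\mc G$.} By \eqref{Zratio}, $2j\mc G\geq(BZ_-/\vartheta_-)(\vartheta_-/u_--\vartheta_+/u_+)$. From $\vartheta=\xi/(1-\eta m\xi)$ and $\xi/u=(u-1/u)/k$ we get
\begin{align}
\frac{\vartheta_-}{u_-}-\frac{\vartheta_+}{u_+}&\geq\frac{u_--u_+}k\Big(1+\frac1{u_+u_-}\Big)\nonumber\\
&\quad\times[1+\eta m(\xi_++\xi_-)]\,.
\end{align}
Let $\Gamma=(3+e^2)y-2\nu(1+e^2)\geq(2.6+0.6e^2)y$. Then $DH\leq1-\Gamma\leq\Dp$. So \eqref{xisum} gives $\xi_++\xi_-\geq2y$, and
\begin{equation}
\frac1{DH}\geq1+\Gamma+\frac{\Gamma^2}{1-\Gamma}\geq1+\Gamma+(6.7+3e^2)\frac\delta\Dp\,.
\end{equation}
Moreover,
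\begin{align}
&m\Em\sqrt{1-\delta\eta}\,(1+2\eta my)\nonumber\\
&\quad\geq(1-0.84\eta y)(1+1.92\eta y)\geq1+0.75\eta y\,.
\end{align}
Inserting \eqref{du}, \eqref{uu}, and \eqref{Zlow} we obtain
\begin{align}
\mc G&\geq e^2x(1-1.81yz)(1+0.75\eta y)\Big[2+(3+e^2)y\nonumber\\
&\quad-4\nu(1+e^2)-X+(6.7+3e^2)\frac\delta\Dp\Big]\,.
\end{align}
The bracket exceeds $2$, so the factor $1+0.75\eta y$ adds at least $1.5\eta y$ to it. After this addition, the terms other than the one containing $\Dp$ sum to at most $2.9$. With \eqref{small} and \eqref{X} this proves \eqref{estG}, where
\begin{align}
Q_2&=e^2x\,[4.5-0.5e^2-0.89x-4s(1+e^2)/p_1]\nonumber\\
&\quad+e^2z\,(6.4+2.8e^2-5.3x)\geq0\,.
\end{align}

\emph{The factor $\mc P$.} As $n_+\leq n_-$, we have $HY_+Y_-\leq1+X$ by \eqref{uu}. With $1/\Em\leq1+0.591\eta y$ and \eqref{X}, the lower bound in \eqref{estP} holds for
\begin{equation}
h_1=1.48-0.59e^2\,.
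\end{equation}
The quantity $E^2/u^2=1-y\eta-(k-4y\eta)\zeta$ decreases with $\zeta$. Hence $n_+u_-\geq n_-u_+$, and
\begin{align}
HY_+Y_-&\geq H(u_+u_--n_+n_-)\geq1-\delta\eta-4j^2/H\nonumber\\
&\geq1-y(0.2\eta+9.5/p_0^2)\nonumber\\
&\geq1-y(0.58-0.366e^2)\,.
\end{align}
The reciprocal is at most $1+y(0.657-0.414e^2)$. Also $s_0\Em/\Pi\leq(1+1.042\delta\eta)(1-0.287\eta y)\leq1-0.078\eta y$. With \eqref{varpi}, the upper bound in \eqref{estP} holds for
\begin{equation}
h_2=0.58-0.33e^2+1.2\mu z\,.
\end{equation}

\emph{The inequalities \eqref{fin1} and \eqref{fin2}.} We have
\begin{align}
Q_1+Q_2&=1.9-0.88e+e^2x(4.5-0.5e^2-0.89x)\nonumber\\
&\quad-\frac x{p_1}[0.51\eta(3+e^2)+6s(1+e^2)^2]-z\mc L\,,\nonumber\\
\mc L&=2.08+4e-5.36e^2-2.8e^4-x(3.4-5.3e^2)\,.\label{Qsum}
\end{align}

Let first $2.6x\leq2$. Then $4.5-0.5e^2-0.89x\geq3.31$. The bracket in \eqref{Qsum}, divided by $p_1$, is at most $0.306+1.2(1+2e^2)$. The function $\mc L+1.2\mu(2-2.6x)$ is linear in $x$, and it is at most $5.45$ at $x=0$ and at most $0.09$ at $x=1$. Thus
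\begin{align}
&Q_1+Q_2-h_2(2-2.6x)\geq0.74-0.88e+0.66e^2\nonumber\\
&\qquad+x(0.002+0.05e^2)-z(5.45-5.36x)\,.
\end{align}
The quadratic in $e$ exceeds $0.44$. By \eqref{small} the last term is less than $0.36$ in magnitude. This proves \eqref{fin2}. It also proves \eqref{fin1} for $x<1/2$, where $\mc C_1<0$.

For $x\geq1/2$ we use
\begin{gather}
0.51\eta(3+e^2)x/p_1\leq0.192\,,\quad6(1+e^2)^2/p_1\leq1+2e^2\,,\nonumber\\
0.88e\leq0.15+1.3e^2\,.
\end{gather}
Evaluating $\mc L$ at $x=0$ and $x=1$ gives $\mc L\leq2.83(1-x)+3.1e^2x$, so that $z\mc L\leq0.5(1-x)+0.55e^2x$. It follows that
\begin{gather}
Q_1+Q_2-h_1\mc C_1\geq q_0+e^2q_1\,,\\
q_0=0.078+(1-x)[3.94-x(1+x)]\,,\nonumber\\
q_1=-2.48+4.24x-0.89x^2-2x(1-x^2)\,.\nonumber
\end{gather}
Clearly $q_0>0$. The cubic $q_0+q_1=1.538-2.7x-0.89x^2+3x^3$ has its minimum on $[0,1]$ near $x=0.66$, where it exceeds $0.2$. So $q_0+e^2q_1>0$ for all $e$, which proves \eqref{fin1}.

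\end{document}
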